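\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Example}[Th]{Example}

\newcommand{\MC}{\mathbb{C}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cr}{\operatorname{Cr}}

\title{Regularization of finite birational actions on threefolds by smooth blow ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite group of birational transformations of a smooth projective surface becomes biregular after finitely many point blow ups. In higher dimension the group still acts on some smooth model, but the known constructions do not reach this model by blowing up smooth centers. We prove that every finite group of birational transformations of a smooth complex projective threefold is the automorphism group of an iterated blow up of that threefold at points and smooth curves. In particular, this applies to all finite subgroups of the Cremona group of rank three.
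\end{abstract}

\section{Introduction}
The study of a finite group $G$ of birational transformations of a variety $X$ usually begins by making the action biregular. If $X$ is a smooth projective surface, it is enough to blow up the base points of all elements of $G$, including the infinitely near ones. One may ask whether blow ups with smooth centers suffice in higher dimension too. We answer this question for threefolds.

We call a morphism $\widetilde{X}\to X$ of smooth projective varieties a \emph{tower} if it is a composition of blow ups with smooth centers. It identifies $\Bir(\widetilde{X})$ with $\Bir(X)$, so $\Aut(\widetilde{X})$ becomes a subgroup of $\Bir(X)$.

\begin{Th}\label{main}
Let $X$ be a smooth complex projective threefold and let $G\subset\Bir(X)$ be a finite subgroup. Then there is a tower $\widetilde{X}\to X$ such that $G$ acts biregularly on $\widetilde{X}$. The tower can be chosen so that $\Aut(\widetilde{X})=G$.
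\end{Th}

\subsection{Regularization and strong factorization}
The standard regularization theorem holds in every dimension.

\begin{Th}[\cite{dFE}]\label{dFE}
Let $X$ be a complex projective variety and let $G\subset\Bir(X)$ be a finite subgroup. Then there is a birational morphism $Y\to X$ from a smooth projective variety on which $G$ acts biregularly.
\end{Th}

A birational morphism of smooth projective surfaces is automatically a tower. This fails for threefolds, even locally \cite{Sally}, \cite{Shannon}. The strong factorization conjecture (see \cite{AKMW}) predicts that two smooth birational models are nevertheless dominated by a common tower. Tschinkel and Zhang recently proved it for threefolds. They settled the toric case, known as Oda's conjecture, to which Cutkosky had reduced the problem \cite{Cut}.

\begin{Th}[{\cite[Theorem~3]{TZ}}]\label{strong}
Let $\varphi:X\dashrightarrow X'$ be a birational map of smooth complex projective threefolds. Then there are towers $p:Z\to X$ and $q:Z\to X'$ with $q=\varphi\circ p$.
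\end{Th}

Applied to an element $g\in G$, this theorem does not say that $g$ lifts to an automorphism of $Z$. For surfaces a lift exists because the minimal common resolution of the elements of $G$ is unique, and the model $Z$ has no such uniqueness property. The equivariant version stated in \cite[Remark~4]{TZ} does not apply either, since it assumes that the group already acts on both varieties.

In the other direction, Theorem~\ref{main} gives a symmetric strong factorization of every $g\in G$: if $p:\widetilde{X}\to X$ is the tower, then $g\circ p$ is the same tower composed with an automorphism of $\widetilde{X}$. Hence an extension to dimension $\geqslant 4$ would include strong factorization for all birational maps of finite order. We do not prove such an extension.

The property in Theorem~\ref{main} characterizes finite groups.

\begin{Cor}\label{iff}
Let $X$ be a smooth complex projective threefold. A subgroup $G\subset\Bir(X)$ is finite if and only if every smooth projective birational model of $X$ admits a tower on which $G$ acts biregularly.
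\end{Cor}

\subsection{Automorphisms of blow ups of projective space}
Let $\Cr_3=\Bir(\MP^3)$ be the Cremona group of rank three. For some of its finite subgroups a suitable tower is classical.

\begin{Example}
Blow up the four coordinate points of $\MP^3$ and then the proper transforms of the six coordinate lines. The involution which inverts all coordinates is biregular on the resulting threefold.
\end{Example}

With respect to infinite groups, towers over $\MP^3$ are special among rational threefolds. Lesieutre proved that they have no primitive automorphisms of positive entropy \cite{Les}, while Oguiso and Truong found a smooth rational threefold which has one \cite{OT}. Taking $X=\MP^3$ in Theorem~\ref{main}, we see that there is no restriction of this kind on finite groups.

\begin{Cor}\label{cremona}
A finite group embeds into $\Cr_3$ if and only if it is the automorphism group of an iterated blow up of $\MP^3$ at points and smooth curves. Every embedding arises from such a blow up.
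\end{Cor}

\begin{Example}
The group $\operatorname{PSL}_2(8)$ does not act faithfully on $\MP^3$, but it acts on a rational Fano threefold of genus $7$ \cite{Pro}. By Corollary~\ref{cremona} it is the automorphism group of a tower over $\MP^3$.
\end{Example}

Our proof rests on two deep results, Cutkosky's toroidalization theorem and the toric theorem of Tschinkel and Zhang. Neither involves a group, and we add two steps to bring $G$ in. First, we toroidalize the map from $X$ to its quotient by $G$. This gives a tower over $X$ which is a toroidal modification of a $G$-variety, so that the failure of equivariance becomes purely combinatorial. Second, we use ladders of blow ups to symmetrize the subdivision in each maximal cone without disturbing its neighbors.

Section 2 collects the results we quote. Section 3 reduces the problem to cone complexes. In Section 4 we work inside a single cone, and in Section 5 we construct an invariant subdivision. In Section 6 we remove the automorphisms not in $G$ and finish the proofs.

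\section{Preliminaries}
We work over $\MC$. Cones are strictly convex, rational and polyhedral. By a \emph{cone complex} we mean a finite conical polyhedral complex with integral structure, as in \cite[Chapter~II, \S1]{KKMS}. If $\Sigma$ subdivides a complex $\Delta$ and $\sigma\in\Delta$, then $\Sigma\vert_\sigma$ is the fan formed by the cones of $\Sigma$ contained in $\sigma$. We write $\langle e_1,\dots,e_r\rangle$ for the cone with primitive generators $e_1,\dots,e_r$.

\begin{Def}
A cone is \emph{smooth} if its primitive generators are part of a lattice basis. A complex is smooth if all its cones are. Let $\tau=\langle e_1,\dots,e_r\rangle$, $r\geqslant 2$, be a cone of a smooth complex. The \emph{star subdivision} with \emph{center} $\tau$ splits each cone containing $\tau$ into $r$ cones, obtained by replacing one of the $e_i$ with $e_1+\dots+e_r$. The new complex is again smooth.
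\end{Def}

\begin{Lemma}[{\cite[Chapter~10]{CLS}}]\label{plane}
Finitely many smooth subdivisions of a two-dimensional cone have a common smooth refinement. It is obtained from each of them by star subdivisions.
\end{Lemma}

\begin{Th}[{\cite[Theorem~2]{TZ}}]\label{oda}
Let $\Sigma$ and $\Sigma'$ be smooth fans in a lattice of rank $3$ with the same support. Then there is a fan which is obtained from each of them by a sequence of star subdivisions.
\end{Th}

Note that the support need not be convex.

By a \emph{toroidal pair} $(Y,D)$ we mean a normal variety $Y$ with a reduced divisor $D$ such that $Y\setminus D\subset Y$ is a toroidal embedding without self-intersection. Its cone complex $\Delta(Y)$ has one cone of dimension $r$ for each stratum of codimension $r$. Points of this cone are linear functions on the group of Cartier divisors supported on $D$ near the stratum.

\begin{Prop}[{\cite[Chapter~II]{KKMS}, \cite[\S\S9--10]{Kato}}]\label{toroidal}
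Let $(Y,D)$ be a toroidal pair and let $\Sigma$ be a subdivision of $\Delta(Y)$.
\begin{enumerate}[(i)]
\item There is a toroidal pair $(Y_\Sigma,D_\Sigma)$ with cone complex $\Sigma$ and a proper morphism $Y_\Sigma\to Y$ which is an isomorphism over $Y\setminus D$. An automorphism of $(Y,D)$ which preserves $\Sigma$ lifts to $Y_\Sigma$.
\item The variety $Y_\Sigma$ is smooth if and only if $\Sigma$ is smooth. In this case a star subdivision corresponds to the blow up of the closure of a stratum, and this closure is smooth.
\item Let $(V,D_V)$ be a toroidal pair and let $h:V\to Y$ be a morphism with $h^{-1}(D)\subset D_V$. Pullback of Cartier divisors induces a map $h_*:\Delta(V)\to\Delta(Y)$ which sends each cone into a cone by an integral linear map. If each cone is sent into a cone of $\Sigma$, then $h$ factors through $Y_\Sigma$.
\end{enumerate}
\end{Prop}

An \emph{lc place} of $(Y,D)$ is a prime divisor $E$ over $Y$ whose discrepancy with respect to $(Y,D)$ is $-1$. We identify divisors which define the same valuation.

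\begin{Lemma}\label{places}
Let $(Y,D)$ be a toroidal pair. Evaluation on Cartier divisors supported on $D$ gives a bijection from the valuations $m\cdot\operatorname{ord}_E$, where $m$ is a positive integer and $E$ is an lc place, to the nonzero lattice points of $\Delta(Y)$.
\end{Lemma}
\begin{proof}
A subdivision does not change the set of lattice points. It does not change the lc places either, since $K_{Y_\Sigma}+D_\Sigma$ is the pullback of $K_Y+D$. So we may assume that $Y$ is smooth and $D$ has simple normal crossings. Then the valuations of log discrepancy zero are exactly the valuations which are monomial in the local equations of $D$ \cite[\S5]{JM}, and the statement follows.
\end{proof}

A dominant morphism of toroidal pairs is \emph{toroidal} if at every point it is formally isomorphic, together with the boundaries, to a dominant toric morphism.

\begin{Th}[\cite{Cut}]\label{cutkosky}
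Let $X'\to S'$ be a dominant morphism of smooth projective threefolds. Then there are towers $V\to X'$ and $S\to S'$ and a simple normal crossing divisor $D_S\subset S$ such that the induced map $f:V\to S$ is a morphism, the reduced divisor $D_V=f^{-1}(D_S)$ has simple normal crossings, and $f:(V,D_V)\to(S,D_S)$ is toroidal.
\end{Th}

\section{Toroidal model of the action}
In this section we translate the problem into the language of cone complexes.

\begin{Def}
An action of a group on a cone complex is \emph{strict} if every element which maps a cone to itself fixes this cone pointwise.
\end{Def}

\begin{Th}\label{model}
Let $X$ be a smooth projective threefold and let $G\subset\Bir(X)$ be finite. Then there are a tower $V\to X$ and a toroidal pair $(Y,D)$, with $Y$ a projective birational model of $X$, such that
\begin{enumerate}[(i)]
\item $G$ acts biregularly on $(Y,D)$, and its action on $\Delta(Y)$ is strict;
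\item $V=Y_\Sigma$ for a smooth subdivision $\Sigma$ of $\Delta(Y)$.
\end{enumerate}
\end{Th}

The subdivision $\Sigma$ need not be $G$-invariant.

Let $S'$ be a smooth projective model of the field $\MC(X)^G$. By Hironaka's theorem on elimination of indeterminacy, there is a tower $X'\to X$ such that $X'\to S'$ is a morphism. Apply Theorem~\ref{cutkosky} to it, and let $f:(V,D_V)\to(S,D_S)$ be the result. Then $V\to X$ is a tower. Let $Y$ be the normalization of $S$ in the field $\MC(X)$. The morphism $f$ factors as
\begin{align*}
V\stackrel{h}{\longrightarrow}Y\stackrel{\pi}{\longrightarrow}S,
\end{align*}
where $h$ is birational and $\pi$ is finite. Let $D$ be the reduced preimage of $D_S$ on $Y$. The group $G$ is the Galois group of $\MC(X)$ over $\MC(S)$. Hence it acts biregularly on $(Y,D)$, and $\pi\circ g=\pi$ for all $g\in G$.

\begin{Lemma}\label{crepant}
Over $S\setminus D_S$ the morphism $h$ is an isomorphism and $\pi$ is \'etale. Furthermore,
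\begin{align*}
K_V+D_V=h^*(K_Y+D).
\end{align*}
\end{Lemma}
\begin{proof}
A dominant toric morphism of threefolds pulls back an invariant logarithmic volume form to an invariant logarithmic volume form. Since $f$ is toroidal, the natural map
\begin{align*}
f^*\Omega^3_S(\log D_S)\longrightarrow\Omega^3_V(\log D_V)
\end{align*}
is therefore an isomorphism. Thus $K_V+D_V=f^*(K_S+D_S)$, and $f$ is \'etale over $S\setminus D_S$. Being proper, it is finite there, which gives the first assertion. The Hurwitz formula now yields $K_Y+D=\pi^*(K_S+D_S)$, and the second assertion follows.
\end{proof}

\begin{Lemma}\label{strict}
The pair $(Y,D)$ is toroidal, and $G$ acts strictly on $\Delta(Y)$.
\end{Lemma}
\begin{proof}
Let $y\in Y$ and suppose $\pi(y)$ lies on exactly $r$ components of $D_S$. The complement of $D_S$ in a small polydisc around $\pi(y)$ has fundamental group $\MZ^r$. Near $y$ the morphism $\pi$ restricts to a connected unramified cover of this complement, given by a subgroup $N\subset\MZ^r$ of finite index. Since $Y$ is normal, near $y$ it is the product of a smooth germ and the toric germ defined by the positive orthant and the lattice $N$. The divisor $D$ is the toric boundary.

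The $r$ branches of $D$ at $y$ are normal and lie over $r$ different components of $D_S$. Hence they belong to different components of $D$, and $(Y,D)$ has no self-intersection.

For the same reason, the rays of any cone of $\Delta(Y)$ correspond to divisors lying over different components of $D_S$. As $\pi\circ g=\pi$, an element $g$ preserving the cone cannot permute its rays nontrivially. So it fixes all primitive generators, and hence the whole cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Assertion $(i)$ is Lemma~\ref{strict}.

By Lemma~\ref{crepant} the pairs $(V,D_V)$ and $(Y,D)$ have the same lc places. The map $h_*$ is defined by pullback of divisors, so it sends the point of $\Delta(V)$ given by a valuation to the point of $\Delta(Y)$ given by the same valuation. By Lemma~\ref{places} it is a bijection on lattice points, and thus on rational points.

It follows that $h_*$ is injective on each cone. The images of the relative interiors of two different cones are disjoint, since otherwise they would share a rational point. The image of $h_*$ is closed and contains all rational points, so $h_*$ is onto. Therefore the images of the cones of $\Delta(V)$ form a subdivision $\Sigma$ of $\Delta(Y)$. It is smooth, because $V$ is smooth and $h_*$ identifies the lattice points.

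By Proposition~\ref{toroidal} we obtain a proper birational morphism $V\to Y_\Sigma$ of smooth varieties. It is an isomorphism outside the boundaries by Lemma~\ref{crepant}. Each component of $D_V$ defines the same valuation as the component of $D_\Sigma$ given by the corresponding ray, so it is not contracted. The exceptional locus of a birational morphism to a smooth variety has pure codimension one. Hence it is empty here, and $V=Y_\Sigma$.
\end{proof}

\section{Ladders along the boundary of a cone}
To make $\Sigma$ invariant we have to match its restrictions to the cones of each $G$-orbit. Theorem~\ref{oda} matches them, but it may subdivide the faces of these cones. That changes the neighboring cones and can destroy the matching on an orbit which was treated earlier. In this section we show how to leave the faces untouched.

Fix a three-dimensional cone $\sigma$ in a lattice of rank $3$. In a subdivision of $\sigma$ we call the two-dimensional cones \emph{edges} and the three-dimensional cones \emph{triangles}.

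\begin{Def}
A cone of a subdivision of $\sigma$ is \emph{inner} if it is not contained in $\partial\sigma$. An \emph{inner refinement} of a smooth subdivision is the result of a sequence of star subdivisions with inner centers.
\end{Def}

The relative interior of an inner cone lies in the interior of $\sigma$. An inner refinement does not change the cones contained in $\partial\sigma$.

\begin{Th}\label{inner}
Let $\Sigma_1,\dots,\Sigma_k$ be smooth subdivisions of $\sigma$ which agree on $\partial\sigma$. Then they have a common inner refinement.
\end{Th}

Let $\Sigma$ be a smooth subdivision of $\sigma$. Every edge $\beta=\langle u,v\rangle\subset\partial\sigma$ lies in a unique triangle $T_\beta=\langle u,v,a\rangle$. We call $a$ the \emph{apex} of $\beta$. We say that $\Sigma$ has \emph{separate apexes} if the apexes of the boundary edges are pairwise different and lie in the interior of $\sigma$.

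\begin{Lemma}\label{separate}
Every smooth subdivision of $\sigma$ has an inner refinement with separate apexes.
\end{Lemma}
\begin{proof}
Perform the star subdivision at every triangle. Now each triangle has a generator in the interior of $\sigma$, so it contains at most one boundary edge. Perform the star subdivision at every triangle once more. The apexes of different boundary edges then lie in the interiors of different triangles of the intermediate subdivision.
\end{proof}

Suppose $\Sigma$ has separate apexes, and let $a$ be the apex of $\beta=\langle u,v\rangle$. The \emph{ladder} of length $i$ at $\beta$ in the direction $u$ is the sequence of star subdivisions with centers
\begin{align*}
\langle u,a\rangle,\quad\langle u,a+u\rangle,\quad\dots,\quad\langle u,a+(i-1)u\rangle.
\end{align*}
Geometrically, we fix the surface corresponding to $u$ and keep blowing up the curve in which its proper transform meets the last exceptional divisor. Such sequences are known in the theory of birational rigidity, see \cite{Puk} and \cite[Section~5]{Kry}, from which we take the name. They are also used to move apexes in \cite[proof of Proposition~14]{TZ}.

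\begin{Lemma}\label{ladder}
The ladder is an inner refinement with separate apexes. It replaces the apex of $\beta$ with $a+iu$, and it does not change $T_\gamma$ for any boundary edge $\gamma\neq\beta$.
\end{Lemma}
\begin{proof}
It is enough to consider $i=1$. The center $\langle u,a\rangle$ is inner since $a$ is in the interior of $\sigma$. The triangle $T_\beta$ is split into $\langle u,v,a+u\rangle$ and $\langle a+u,v,a\rangle$, so the new apex is $a+u$. It lies in the interior of $\sigma$ and spans a new ray. The generators of $T_\gamma$ are two boundary vectors and an apex different from $a$. Thus $T_\gamma$ does not contain the center.
\end{proof}

\begin{Lemma}\label{collar}
Let $\Sigma$ and $\Sigma'$ be smooth subdivisions of $\sigma$ which agree on $\partial\sigma$. After inner refinements, the triangle $T_\beta$ is the same in both for every boundary edge $\beta$.
\end{Lemma}
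\begin{proof}
By Lemma~\ref{separate} we may assume that both have separate apexes. Let $a$ and $a'$ be the two apexes of $\beta=\langle u,v\rangle$. Each of them completes $u,v$ to a lattice basis, and they lie on the same side of the plane spanned by $\beta$. Hence
\begin{align*}
a'-a=bu+cv,\qquad b,c\in\MZ.
\end{align*}
Choose an integer $m\geqslant\max(|b|,|c|)$. Ladders in the directions $u$ and $v$ replace $a$ with $a+(m+b)u+(m+c)v$ in $\Sigma$, and $a'$ with $a'+mu+mv$ in $\Sigma'$. These two vectors are equal. By Lemma~\ref{ladder} the triangles at the other boundary edges are unaffected, so we can treat the edges one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inner}]
Inner refinements preserve the subdivision of $\partial\sigma$. By induction on $k$ it is therefore enough to consider two subdivisions $\Sigma$ and $\Sigma'$. By Lemma~\ref{collar} we may assume that they have the same triangles $T_\beta$, and these are pairwise different.

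Let $R$ be the fan formed by the remaining triangles of $\Sigma$ and their faces, and define $R'$ in the same way from $\Sigma'$. Both have as support the closure $Q$ of $\sigma\setminus\bigcup T_\beta$. No boundary edge belongs to $R$, so $Q\cap\partial\sigma$ is a finite union of rays. Hence every cone of dimension at least $2$ contained in $Q$ is inner.

In both $\Sigma$ and $\Sigma'$ perform the star subdivision at every $T_\beta$, and let $c_\beta$ be the new generator. We keep the notation $T_\beta$ for the triangle which has just been subdivided. The subfans $R$ and $R'$ do not change.

By Theorem~\ref{oda} there are sequences of star subdivisions taking $R$ and $R'$ to the same fan $R''$. Perform the first sequence on the whole of $\Sigma$ and the second on the whole of $\Sigma'$. All centers lie in $Q$, so we obtain inner refinements. They agree on $Q$, and it remains to compare them on each $T_\beta$.

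We claim that at every stage the triangles inside $T_\beta$ are spanned by $c_\beta$ and the edges of a subdivision of $\partial T_\beta$. This holds at the start. A center affects $T_\beta$ only if it is contained in $T_\beta\cap Q\subset\partial T_\beta$. Such a center is an edge $\langle x,y\rangle$, and the triangle $\langle x,y,c_\beta\rangle$ is replaced by $\langle x,x+y,c_\beta\rangle$ and $\langle x+y,y,c_\beta\rangle$. This proves the claim.

Thus the final subdivision of $T_\beta$ depends only on the final subdivisions of its three sides, and not on the order of the centers. A side contained in $Q$ is subdivided by $R''$ in both cases. Any other side meets $Q$ at most in its two rays, so it is not subdivided in either case. Hence the two inner refinements coincide.
\end{proof}

\section{Invariant subdivisions}
We can now symmetrize a subdivision one skeleton at a time.

\begin{Th}\label{invariant}
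Let a finite group $G$ act strictly on a cone complex $\Delta$ of dimension at most $3$, and let $\Sigma$ be a smooth subdivision of $\Delta$. Then some sequence of star subdivisions takes $\Sigma$ to a $G$-invariant subdivision.
\end{Th}
\begin{proof}
Let $\tau\in\Delta$ be a two-dimensional cone and let $g_1\tau,\dots,g_k\tau$ be the different cones of its orbit. By Lemma~\ref{plane} there is a subdivision $\Theta$ of $\tau$ obtained from each $g_i^{-1}(\Sigma\vert_{g_i\tau})$ by star subdivisions. Transport the $i$-th sequence of centers by $g_i$ and perform it on $\Sigma$. This changes $\Sigma$ on $g_i\tau$ and on the adjacent three-dimensional cones of $\Delta$, but on no other two-dimensional cone of $\Delta$. After doing this for all $i$ we have $\Sigma\vert_{g_i\tau}=g_i\Theta$. The stabilizer of $\tau$ acts trivially on $\tau$, so $\Sigma\vert_{g\tau}=g\Theta$ for all $g\in G$. Treating every orbit of two-dimensional cones in this way, we make $\Sigma$ invariant on the $2$-skeleton of $\Delta$.

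Now let $\sigma\in\Delta$ be a three-dimensional cone and let $g_1\sigma,\dots,g_l\sigma$ be the different cones of its orbit. The smooth subdivisions
\begin{align*}
\Sigma_i=g_i^{-1}\big(\Sigma\vert_{g_i\sigma}\big)
\end{align*}
of $\sigma$ agree on $\partial\sigma$. By Theorem~\ref{inner} they have a common inner refinement $\Xi$. Again transport the $i$-th sequence by $g_i$ and perform it on $\Sigma$. The cone $g_i\sigma$ is maximal in $\Delta$ and the centers are inner, so nothing changes outside the interior of $g_i\sigma$. By strictness we end with $\Sigma\vert_{g\sigma}=g\Xi$ for all $g\in G$. Neither the $2$-skeleton nor the other orbits are affected, so we may treat all orbits of three-dimensional cones in turn.
\end{proof}

\begin{Cor}\label{regular}
Let $X$ be a smooth projective threefold and let $G\subset\Bir(X)$ be finite. Then $G$ acts biregularly on a tower over $X$.
\end{Cor}
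\begin{proof}
Take the tower $V=Y_\Sigma\to X$ from Theorem~\ref{model}, and let $\widetilde{\Sigma}$ be the invariant subdivision given by Theorem~\ref{invariant}. By Proposition~\ref{toroidal} the morphism $Y_{\widetilde{\Sigma}}\to V$ is a tower, and the action of $G$ on $Y$ lifts to $Y_{\widetilde{\Sigma}}$.
\end{proof}

\section{Extra automorphisms}
It remains to cut the automorphism group down to $G$. We use the familiar device of blowing up general orbits; compare \cite{BC} for the descent of automorphisms under blow ups of points.

An \emph{exceptional plane} in a smooth projective threefold is a surface $E\cong\MP^2$ with normal bundle $\mathcal{O}(-1)$. By Kodaira's contraction theorem \cite{Kod}, it is the exceptional divisor of the blow up of a point on a smooth projective threefold.

\begin{Lemma}\label{planes}
The exceptional planes of a smooth projective threefold are pairwise disjoint, and there are finitely many of them.
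\end{Lemma}
\begin{proof}
Suppose that different exceptional planes $E$ and $E'$ meet. Their intersection contains a curve $C$. Since $C\subset E$, we have $E\cdot C<0$. But $E\vert_{E'}$ is a nonzero effective divisor on a plane, so $E\cdot C>0$, a contradiction. Intersecting with lines, we see that disjoint exceptional planes have linearly independent numerical classes. Thus their number is at most the Picard rank.
\end{proof}

\begin{Prop}\label{exact}
Let $W$ be a smooth projective threefold and let $G\subset\Aut(W)$ be finite. Then $W$ has a blow up at finitely many points whose automorphism group is $G$.
\end{Prop}
\begin{proof}
Let $W\to W_0$ be the contraction of all exceptional planes. It is the blow up of a finite set $P_0\subset W_0$. The group $G$ permutes the planes, so it acts on $W_0$ and preserves $P_0$. The group scheme $\Aut(W_0)$ has at most countably many components, each a variety of the same dimension $d$. Choose an integer $n$ with
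\begin{align*}
n-|P_0|>(2|G|+2)\,d.
\end{align*}
Let $(p_1,\dots,p_n)\in W_0^n$ be very general, put $P=P_0\cup Gp_1\cup\dots\cup Gp_n$, and let $\widetilde{W}$ be the blow up of $W_0$ at $P$. It is also a blow up of $W$ at finitely many points.

By Lemma~\ref{planes}, an exceptional plane of $\widetilde{W}$ is either contracted in $W$ or disjoint from all planes contracted in $W$. In the second case it is an exceptional plane of $W$. Hence the exceptional planes of $\widetilde{W}$ are exactly the fibers over $P$, and
\begin{align*}
\Aut(\widetilde{W})=\{\varphi\in\Aut(W_0)\mid\varphi(P)=P\}\supset G.
\end{align*}

Suppose this group contains some $\varphi\notin G$. At most $|P_0|$ of the points $p_i$ are sent into $P_0$. So for all $i$ in a set $I$ of at least $n-|P_0|$ indices we have
\begin{align}\label{pattern}
\varphi(p_i)=g_i(p_{j(i)})
\end{align}
with some $g_i\in G$ and some index $j(i)$. Since $\varphi$ is injective, each index occurs as $j(i)$ at most $|G|$ times. Therefore each of the sets $\{i,j(i)\}$, $i\in I$, meets at most $2|G|+2$ of these sets, itself included. By the choice of $n$ there is a subset $J\subset I$ with $|J|>d$ for which the sets $\{i,j(i)\}$, $i\in J$, are pairwise disjoint.

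For a fixed $\varphi\notin G$, equation \eqref{pattern} is a proper closed condition on the factors of $W_0^n$ indexed by $\{i,j(i)\}$. This is clear if $j(i)\neq i$, and it follows from $\varphi\neq g_i$ if $j(i)=i$. Thus the equations with $i\in J$ define a subset of codimension at least $|J|$. As $\varphi\notin G$ runs through one component of $\Aut(W_0)$, these subsets sweep out a constructible set of dimension at most
\begin{align*}
3n-|J|+d<3n.
\end{align*}
There are at most countably many choices for the component, the set $J$, the indices $j(i)$ and the elements $g_i$. A very general point of $W_0^n$ avoids all the resulting sets. Hence no such $\varphi$ exists, and $\Aut(\widetilde{W})=G$.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{regular} there is a tower $W\to X$ with $G\subset\Aut(W)$. By Proposition~\ref{exact} a further blow up $\widetilde{X}\to W$ of finitely many points satisfies $\Aut(\widetilde{X})=G$.
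\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
A finite group has the stated property by Theorem~\ref{main}. Suppose an infinite group $G$ has it, and let $W\to X$ be a tower on which $G$ acts biregularly. Choose pairwise different elements $g_1,g_2,\ldots\in G$. For a very general point $p\in W$ the points $g_i(p)$ are pairwise different.

By assumption $G$ acts biregularly on a tower $T$ over the blow up of $W$ at $p$. The birational morphism $T\to W$ is $G$-equivariant and contracts a prime divisor $E$ to $p$. It then contracts $g_i(E)$ to $g_i(p)$ for every $i$. So it has infinitely many exceptional divisors, which is impossible.
\end{proof}

\end{document}
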